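\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{terminology}[theorem]{Terminology}
\newtheorem{example}[theorem]{Example}

\newcommand{\LL}{\mathbf{L}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\II}{\mathbf{I}}

\title{A Counting Proof of the Length Formula\\ for Thompson's Group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Belk--Brown formula for word length in Thompson's
group $F$. An element of $F$ puts each real number in one of three positions,
and multiplying by a generator changes the position of exactly one number.
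Counting the changes that each number must undergo gives the lower bound. A
two-step recursive rule then produces a word attaining it.
\end{abstract}

In this paper, we reprove the formula of J.~Belk and K.~Brown that reads the
$\{x_0,x_1\}$-length of an element of $F$ from its forest diagram (theorem 4.2.2
of \cite{Belk} and of \cite{BeBr}). Sections 1 and 2 set up forest diagrams from
scratch, section 3 states the formula, and section 4 proves it. In section 5 we
note that the proof also describes all words of minimum length.

The first exact length formula for $F$ is due to S.~B.~Fordham \cite{Ford}. He
verified it by working out how each generator affects a table of weights, and
then showing, case by case, that some generator always lowers the total. The
same method is used in \cite{Belk,BeBr}, and in the generalizations of
M.~Horak, M.~Stein and J.~Taback \cite{HST} and of M.~G\'omez Reynolds
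\cite{GR}. The proof below needs neither case analysis: it never compares the
weights of two different elements.

Several ingredients come from earlier work. Our ``special spaces'' are the
special vertices in V.~Guba's version of the formula \cite{Guba}, and the
translation in observation~\ref{obs:count} appears in \cite{HST}. Fordham
noticed that a generator typically changes the type of just one pair of carets
(see \cite[section 2]{ClTa}). Belk and Brown explain their weights
heuristically by counting how often the pointer crosses each space; our lower
bound modifies this count so that it is valid for every word. Our upper bound
is in the spirit of their anti-normal form and of the nested traversal method
of S.~Cleary and Taback \cite{ClTa}, which apply to positive or negative
elements, and its recursion resembles the penalty trees of \cite{HST}. There is
also an algorithm of J.~Lucas \cite{Luc} for the closely related restricted
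rotation distance, which we have not been able to compare with ours.

\section{Forest Diagrams}

We regard $F$ as the group of piecewise-linear homeomorphisms of $\mathbb{R}$
whose slopes are powers of $2$, whose finitely many breakpoints have dyadic
rational coordinates, and which agree with an integer translation near each
end of the line. Products are read from left to right, so that
$(fg)(t)=g(f(t))$. We write $\ell(f)$ for word length in the generators:
\[
x_0(t)=t+1,\qquad
x_1(t)=\begin{cases} t & t\le 0\\ 2t & 0\le t\le 1\\ t+1 & t\ge 1\end{cases}
\]

A \emph{standard dyadic interval} is one obtained from a unit interval
$[k,k+1]$, $k\in\mathbb{Z}$, by halving zero or more times. Starting with all
the unit intervals and making finitely many such cuts gives a \emph{dyadic
subdivision} of $\mathbb{R}$. The intervals that occur along the way are the
nodes of a binary forest, whose leaves are the intervals of the subdivision.

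A \emph{forest diagram} for $f\in F$ consists of two such forests, \emph{top}
and \emph{bottom}, such that $f$ carries each top leaf linearly onto a bottom
leaf. It is \emph{reduced} if no two sibling leaves are carried to siblings.

\begin{proposition}
Each $f\in F$ has exactly one reduced forest diagram.
\end{proposition}

\begin{proof}
Call a standard dyadic interval \emph{good} if $f$ carries it linearly onto
another one. All sufficiently short standard dyadic intervals are good, as are
all but finitely many unit intervals. So the maximal good intervals form a
dyadic subdivision. A diagram is unreduced exactly when some good top node has
two leaves as its children. Since halves of good intervals are good, this
happens exactly when some top leaf is not a maximal good interval.
\end{proof}

\begin{convention}
From now on ``the diagram of $f$'' is the reduced one, and we draw all of it in
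the range of $f$, replacing each top node $J$ by $f(J)$. The two forests then
have the same leaves. The bottom roots are the intervals $[k,k+1]$, and the top
roots are the intervals $[f(k),f(k+1)]$.
\end{convention}

\begin{terminology} \
\begin{enumerate}
\item A \emph{caret} of either forest is a node $[p,r]$ together with its
children $[p,q]$ and $[q,r]$. It is \emph{based} at $p$ and \emph{splits}
at $q$.
\item A \emph{space} is an endpoint of a leaf. In each forest, a space is
either \emph{exterior} (an endpoint of a root) or \emph{interior} (exactly one
caret splits there).
\item The bottom pointer marks $[0,1]$. The top pointer marks $[f(0),f(1)]$,
which we call the \emph{current interval}.
\item The \emph{support} is the smallest interval containing these two
intervals and all the carets. A space is \emph{in the support} if it lies
strictly between the endpoints of the support.
\end{enumerate}
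\end{terminology}

Thus a space is a real number, and we can follow it from one diagram to the
next, even through diagrams in which it is not a space.

\section{The Action of $\{x_0,x_1\}$}

\begin{definition}
Let $f\in F$ and $p\in\mathbb{R}$. The \emph{position} of $p$ in $f$ is:
\[
\begin{cases}
\LL & \text{if } p\in\{\ldots,f(-2),f(-1),f(0)\}\\
\RR & \text{if } p\in\{f(1),f(2),f(3),\ldots\}\\
\II & \text{otherwise}
\end{cases}
\]
\end{definition}

\begin{proposition}\label{prop:action}
Let $f\in F$, and let $p=f(0)$, $q=f(1)$, $r=f(2)$.
\begin{enumerate}
\item Passing from $f$ to $x_0f$ changes the position of $q$ from $\RR$ to
$\LL$. The current interval becomes $[q,r]$.
\item Passing from $f$ to $x_1f$ changes the position of $q$ from $\RR$ to
$\II$. The current interval becomes $[p,r]$. If $[p,q]$ and $[q,r]$ are
sibling leaves of the bottom forest, their caret is deleted. Otherwise, a top
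caret joining them is created.
\end{enumerate}
No other position and no other caret changes.
\end{proposition}

\begin{proof}
Part (1) holds because $(x_0f)(t)=f(t+1)$. Next, $(x_1f)(k)$ is $f(k)$ for
$k\le0$ and $f(k+1)$ for $k\ge1$, which gives the positions and the current
interval in (2). The map $x_1$ carries the two halves of $[0,1]$ linearly onto
$[0,1]$ and $[1,2]$, and translates every other unit interval by an integer.
So joining $[p,q]$ and $[q,r]$ by a top caret gives a diagram for $x_1f$. It is
reduced unless these two intervals are sibling leaves on the bottom. In that
case we cancel the two carets, and the result is reduced because the new leaf
$[p,r]$ is a top root.
\end{proof}

So $x_0$ and $x_0^{-1}$ move the top pointer right and left. Reading (2)
backwards, if the current interval is not a leaf, then $x_1^{-1}$ deletes its
top caret and makes its left child current.

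\section{The Length Formula}

Fix $f\in F$. The \emph{top position} of a space is its position in $f$, and
its \emph{bottom position} is its position in the identity. In either forest,
then, $\II$ means interior, while $\LL$ and $\RR$ mean exterior and to the left
or right of the pointer.

Each space in the support has a \emph{label} in each forest. This is its
position, except that $\RR$ and $\II$ are replaced by $\NN$ when a caret of
that forest is based at the space. The two labels determine a \emph{weight}:
\[
\begin{array}{c|cccc}
 &\LL&\NN&\RR&\II\\ \hline
\LL&2&1&1&1\\
\NN&1&2&2&2\\
\RR&1&2&2&0\\
\II&1&2&0&0
\end{array}
\]

\begin{theorem}[The Length Formula]\label{thm:main}
For $f\in F$, let $\ell_0(f)$ be the total weight of the spaces in the support,
and let $\ell_1(f)$ be the number of carets in the diagram. Then:
\[
\ell(f)=\ell_0(f)+\ell_1(f)
\]
\end{theorem}

Before the proof, we dispose of the table and give an example.

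\begin{definition}
A space in the support is \emph{special} if neither of its positions is $\LL$,
and either some caret is based at it or both of its positions are $\RR$.
\end{definition}

The special spaces correspond exactly to the $2$'s outside the first row and
column of the table. Hence:

\begin{observation}\label{obs:count}
The weight of a space is the number of its labels equal to $\LL$, plus $2$ if
it is special. So if the diagram of $f$ has $\lambda$ labels $\LL$, $n$ special
spaces and $c$ carets, then:
\[
\ell_0(f)+\ell_1(f)=\lambda+2n+c
\]
\end{observation}

\begin{example}\label{ex:running}
Let $f$ have current interval $[0,1]$, one bottom caret $[-1,0]$, and two top
carets: $[2,5]$, splitting at $3$, and $[3,5]$, splitting at $4$. The support
is $[-1,5]$, and its spaces are:
\[
\begin{array}{l|cccccc}
\text{space}&-\frac12&0&1&2&3&4\\ \hline
\text{top label}&\LL&\LL&\RR&\NN&\NN&\II\\
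\text{bottom label}&\II&\LL&\RR&\RR&\RR&\RR\\
\text{weight}&1&2&2&2&2&0
\end{array}
\]
The special spaces are $1$, $2$ and $3$. So $\lambda=n=c=3$, and $\ell(f)=12$.
\end{example}

\section{The Proof of the Length Formula}

By observation~\ref{obs:count}, we must show that $\ell(f)=\lambda+2n+c$.

\subsubsection*{The Lower Bound}

A word of length $m$ for $f$, read from the right, gives a sequence
$1=f_0,f_1,\ldots,f_m=f$ in which each step is left-multiplication by
$x_0^{\pm1}$ or $x_1^{\pm1}$. By proposition~\ref{prop:action}, each step moves
exactly one real number along one edge of the graph:
\[
\LL\;\longleftrightarrow\;\RR\;\longleftrightarrow\;\II
\]
The moves of a given number form a walk from its bottom position to its top
position, which we call its \emph{itinerary}. The lengths of all the
itineraries add up to $m$.

\begin{proposition}\label{prop:lower}
Every word for $f$ has length at least $\lambda+2n+c$.
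\end{proposition}

\begin{proof}
Each caret of $f$ is created at some step. By proposition~\ref{prop:action},
that step moves the point where the caret splits, and the caret's interval is
current just before or just after it. This has two consequences.
\begin{enumerate}
\item \emph{The base of every caret visits $\LL$}, since it equals $f_i(0)$ for
some $i$.
\item \emph{Every space $p$ in the support moves.} If $p$ starts at $\II$, then
a bottom caret of $f$ splits at $p$, so $p$ moves. If $p$ stayed at $\LL$, or
stayed at $\RR$, then all the current intervals would lie on the same side of
$p$. These include $[0,1]$, $[f(0),f(1)]$ and the intervals of all the carets,
so $p$ would not be in the support.
\end{enumerate}
By (2), the itinerary of a space in the support visits $\RR$ some number
$k\ge1$ of times. For a special space we have $k\ge2$: either its itinerary
begins and ends at $\RR$, or by (1) it passes through $\LL$ without beginning
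or ending there.

An itinerary alternates between $\RR$ and the other positions, so its length
is:
\[
(\text{number of ends at }\LL)\;+\;2(k-1)\;+\;(\text{number of ends at }\II)
\]
Sum over the spaces in the support. The first term gives $\lambda$, and the
second gives at least $2n$. The third gives $c$, since the interior spaces of
each forest correspond to its carets.
\end{proof}

\subsubsection*{The Upper Bound}

We now take $f$ apart by left-multiplications. The labels and the word
``special'' will always refer to the original diagram of $f$. When the current
interval is $[p,q]$, we say that the pointer is \emph{at} $p$ and \emph{faces}
$q$. With the pointer at $p$, we \emph{clear} $p$ as follows:
\begin{enumerate}
\item[(A)] If the pointer faces a special space that has not been cleared, move
right, clear that space, and move back left.
\item[(B)] If no caret is based at $p$, stop: $p$ has been cleared. Otherwise,
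apply $x_1$ if the current interval is a leaf and $x_1^{-1}$ if it is not, and
return to (A).
\end{enumerate}
Only points to the right of $p$ change position during this process.

Let $a$ be the left end of the support. It is exterior in both forests, with
$a\le f(0)$ and $a\le 0$. The whole procedure is:
\begin{quote}
Walk the pointer left from $f(0)$ to $a$, and then right from $a$ to $0$. At
each space on this walk, including the first and last, pause to clear it if it
has not been cleared already.
\end{quote}

\begin{proposition}\label{prop:upper}
This procedure takes $f$ to the identity in $\lambda+2n+c$ multiplications.
\end{proposition}

\begin{proof}
The leftward walk runs through the spaces with top label $\LL$, from right to
left, and then reaches $a$. So whenever we are clearing a space $p$, all spaces
to the right of $p$ with top label $\LL$ have been cleared. We make three
claims.

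\medskip
\emph{Claim 1: Each multiplication in \textup{(B)} deletes a caret based at
$p$.} By induction, no caret has been created so far. The claim is immediate
for $x_1^{-1}$, so suppose the current interval $[p,q]$ is a leaf. The carets
based at $p$ are then on the bottom, so $[p,q]$ is a left child there, and $q$
has bottom position $\II$. If a caret was originally based at $q$, then $q$ is
special or has top label $\LL$, and either way it has been cleared. So no caret
is based at $q$ now. Hence the leaf beginning at $q$ is both the next top root
and the bottom sibling of $[p,q]$, and $x_1$ deletes their caret.

\medskip
Nested clearings proceed strictly to the right, so no clearing is begun twice.
Together with claim 1, this shows that each one terminates.

\medskip
\emph{Claim 2: The rightward walk runs through $a,a+1,\ldots,0$.} Indeed, when
the pointer is at a cleared integer $k$, the only node beginning at $k$ is
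$[k,k+1]$. Note that $a+1,\ldots,0$ are exactly the spaces with bottom
label~$\LL$.

\medskip
\emph{Claim 3: Every special space $q$ gets cleared.} We use induction from
left to right. In the original diagram, let $[p,q]$ be the longest node of
either forest ending at $q$. Then $p\ge a$, and $[p,q]$ is not a right child in
either forest. So either a caret is based at $p$, or $[p,q]$ is a leaf that is
a root of both forests. In both cases $p$ is special, has a label $\LL$, or
equals $a$, and therefore $p$ gets cleared. By claim 1, the carets based at $p$
are untouched until then. While they are deleted, the current interval runs
through all the original nodes beginning at $p$, shrinking through the top
ones and then growing through the bottom ones. So at some point (A) is
performed with the pointer facing $q$.

\medskip
The base of any caret is special, has a label $\LL$, or equals $a$, so at the
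end no carets remain. The pointer is at $0$, so we have reached the identity.
We used $\lambda$ multiplications for the two walks, $2n$ in (A), and $c$
in (B).
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} prove
theorem~\ref{thm:main}.\qed

\section{Minimum-Length Words}

If the procedure applies $s_1,\ldots,s_m$ in turn, then
$s_1^{-1}\cdots s_m^{-1}$ is a word of minimum length for $f$. In this word
every $x_1$ builds a top caret of $f$ and every $x_1^{-1}$ builds a bottom
caret, which recovers \cite[corollary 4.3.8]{Belk}.

\begin{example}
For the element of example~\ref{ex:running}, the procedure gives:
\[
f=x_0^{-2}\,x_1\,x_0^{-1}\,x_1\,x_0^{5}\,x_1^{-1}\,x_0^{-1}
\]
The twelve letters of this word are shared among the itineraries as follows:
\[
\begin{array}{l|cccccc}
\text{space}&-\frac12&0&1&2&3&4\\ \hline
\text{itinerary}&\II\RR\LL&\LL\RR\LL&\RR\LL\RR&\RR\LL\RR&\RR\LL\RR\II&\RR\II
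\end{array}
\]
\end{example}

The case of equality in proposition~\ref{prop:lower} identifies all the other
words of minimum length:

\begin{corollary}
A word for $f$ has minimum length if and only if:
\begin{enumerate}
\item Only the spaces in the support of $f$ move, and
\item Each of these visits $\RR$ exactly twice if it is special, and exactly
once if it is not.\qed
\end{enumerate}
\end{corollary}

Since the base of a caret must visit $\LL$, this determines every itinerary,
with one exception. A space with both labels $\RR$ is allowed either
$\RR\LL\RR$ or $\RR\II\RR$. In the first case the pointer crosses the space and
comes back. In the second, the space is covered by a caret that is later
removed: this is the temporary ``bridge'' of \cite[example 4.4.5]{Belk}.

\end{document}
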